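\documentclass[11pt]{amsart}
\usepackage{mathrsfs,amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\O}{{\mathscr O}}
\newcommand{\A}{{\mathscr A}}
\newcommand{\C}{{\mathscr C}}

\title{Ideals from clones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beiglb\"ock, Goldstern, Heindorf and Pinsker showed that on a countably
infinite set there are precomplete clones above each ideal clone, and
that all of them are ideal clones. We deduce both statements from one
short lemma, which attaches an ideal to every proper clone above an
ideal clone.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

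\subsection{Clones}
Fix an infinite set $X$, and write $\O$ for the set of all operations
$X^n\to X$, $n\geq1$. A \emph{clone} is a composition-closed subset of
$\O$ to which all projections belong. It is \emph{proper} iff it
differs from $\O$, and \emph{precomplete} iff it is maximal among the
proper clones. Under the continuum hypothesis, some proper clone on a
countable set has no precomplete extension \cite{GS05}. For background
we refer to the survey \cite{GP08}.

\subsection{Ideal clones}
The operations which preserve an ideal $I$ of subsets of $X$ form a
clone $\C_I$. \textsc{Goldstern} and \textsc{Shelah} \cite{GS02} proved
that $\C_I$ is precomplete when $I$ is prime. \textsc{Cz\'edli} and
\textsc{Heindorf} studied general ideals on a countable set, and raised
the question of finding a precomplete ideal clone above a given $\C_I$
\cite[Problem~1]{CH01}. It was settled by \textsc{Beiglb\"ock},
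\textsc{Goldstern}, \textsc{Heindorf} and \textsc{Pinsker}
\cite[Theorem~14]{BGHP}: precomplete clones above $\C_I$ exist, and
each of them is induced by an ideal. The purpose of this note is a
simpler proof of their theorem.

\subsection{The two proofs}

\subsubsection{Images}
The only earlier proof we know is the one in \cite{BGHP}. Given a clone
$\A\supseteq\C_I$ and an infinite $A\in I$, it considers the sets
covered by an image $f[A^n]$ with $f\in\A$. One lemma
\cite[Lemma~16]{BGHP} builds terms which show that this family is
closed under unions and under $\A$. A second lemma
\cite[Lemma~15]{BGHP} is needed to keep $X$ out of the family, and again
for the use of \textsc{Zorn}'s Lemma. It generates $\O$ by reducing to
a unary operation, coding each power $X^k$ into a small set, and
simulating an arbitrary operation on the codes.

\subsubsection{Ranges}
We consider instead the sets $B$ such that $\A$ contains \emph{every}
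operation with values in $B$. That $X$ is not among them is then just
the statement $\A\neq\O$, so the coding argument disappears. Closure
under $\A$ and closure under unions are two instances of one
factorization, and this is the only composition of operations that we
have to write down.

\subsubsection{Sources}
The unary version of our definition occurs in \cite[Fact~2.2(4)]{GS02},
where it recovers a prime ideal $I$ from $\C_I$. Factoring through a
right inverse and gluing with a switching function both occur in the
proof of \cite[Fact~2.2(5)]{GS02}. As in \cite{BGHP}, we use a
switching function for unions, and apply \textsc{Zorn}'s Lemma to the
clones omitting one fixed operation. What we add is the observation
that the formula of \cite{GS02} yields an invariant ideal for an
\emph{arbitrary} proper clone above an arbitrary ideal clone, and that
the whole theorem follows from this.

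\subsection{Overview}
Section~\ref{sec:main} contains the complete proof; it quotes nothing
but \textsc{Zorn}'s Lemma. The two lemmas of \cite{BGHP} have further
applications there, and Section~\ref{sec:tests} shows that our lemma
replaces them in these as well. Section~\ref{sec:unc} concerns
uncountable base sets, and Section~\ref{sec:open} states a problem.

\subsection{Definitions and notation}
Except in Section~\ref{sec:unc}, the set $X$ is countably infinite. An
\emph{ideal} is a family of subsets of $X$ which is closed under subsets
and finite unions. Following \cite{BGHP}, we also require that its
members include all finite sets and some infinite set, but not $X$. The
\emph{ideal clone} of $I$ is
\[
  \C_I:=\{f\in\O: f[B^n]\in I\text{ whenever }B\in I\},
\]
where $n$ stands for the arity of $f$. It is closed under composition
because $I$ is closed under subsets and finite unions.

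\section{Precomplete clones above ideal clones}\label{sec:main}

\begin{thm}[{\cite[Theorem~14]{BGHP}}]\label{main}
Let $I$ be an ideal. Then some precomplete clone contains $\C_I$, and
each precomplete clone which contains $\C_I$ equals $\C_J$ for an
ideal $J$.
\end{thm}

The ideal in question is the following one.

\begin{defn}
For a clone $\A$, put
\[
 J(\A):=\{B\subseteq X:\text{every operation with values in $B$
 belongs to }\A\}.
\]
\end{defn}

\begin{lem}\label{key}
If $\A\supseteq\C_I$ is a proper clone, then $J:=J(\A)$ is an ideal,
$I\subseteq J$, and $\A\subseteq\C_J$.
\end{lem}

\begin{proof}
By definition, $J$ is closed under subsets and $X\notin J$. An
operation whose range lies in $I$ belongs to $\C_I$, so $I\subseteq J$.
Next,
\begin{equation}\tag{$*$}
 f\in\A\ \text{ and }\ B_1,\dots,B_n\in J
 \quad\Longrightarrow\quad f[B_1\times\dots\times B_n]\in J.
\end{equation}
Indeed, if $g$ takes its values in this image, write each $g(\bar x)$
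as $f(g_1(\bar x),\dots,g_n(\bar x))$ with $g_i(\bar x)\in B_i$. Then
all $g_i$ are in $\A$, and hence so is $g$.

Fix distinct elements $0,1\in X$, and let $s(x,y,z)$ be $x$ if $z=0$,
and $y$ otherwise. Since $s[D^3]\subseteq D$ for every set $D$, we have
$s\in\C_I\subseteq\A$. For non-empty $B,C\in J$, $(*)$ gives
$B\cup C=s[B\times C\times\{0,1\}]\in J$. So $J$ is an ideal, and
$\A\subseteq\C_J$ by $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take an infinite $A\in I$ and a map $r:X\to X$ with $r[A]=X$. For every
proper clone $\A\supseteq\C_I$ we have $A\in J(\A)$ and
$X\notin J(\A)$ by the lemma, and thus
\[
   \A\subseteq\C_{J(\A)}\not\ni r .
\]
If $\A$ is precomplete, this forces $\A=\C_{J(\A)}$. It also shows that
a clone above $\C_I$ is proper iff it omits $r$. Now $\C_I$ omits $r$,
and omitting $r$ is preserved by unions of chains. So \textsc{Zorn}'s
Lemma provides a maximal proper clone above $\C_I$.
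\end{proof}

\begin{rem}\label{recover}
Every non-empty $B\in J(\A)$ equals $v[A]$ for some $v:X\to B$, and
such a $v$ lies in $\A$. Together with $(*)$, this shows that $J(\A)$ is
the ideal used in \cite{BGHP}; the gain lies in its description. For
$\A=\C_I$ we obtain $J(\C_I)=I$.
\end{rem}

\begin{rem}\label{zf}
In the proof of $(*)$ one can always take the first suitable tuple in a
fixed enumeration of $X^n$. Hence Lemma~\ref{key} and the second
assertion of Theorem~\ref{main} hold in ZF.
\end{rem}

\section{Tests for precompleteness}\label{sec:tests}

The results of this section are known, and are not needed for
Theorem~\ref{main}. We derive them from Lemma~\ref{key}, keeping $A$
and $r$ as above. By Remark~\ref{zf}, the Axiom of Choice is not used.

\begin{cor}[\cite{CH01}]\label{test}
$\C_I$ is precomplete iff every $B\notin I$ satisfies $f[B^n]=X$ for
some $f\in\C_I$.
\end{cor}

\begin{proof}
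Assume the condition, and let $\A\supseteq\C_I$ be proper. As $J(\A)$
is preserved by $\C_I$ and omits $X$, it has no member outside $I$.
So $J(\A)=I$ and $\A\subseteq\C_I$.

Conversely, let $\C_I$ be precomplete and $B\notin I$. Let $\A$ consist
of the operations
\[
 \bar x\mapsto f(\bar x,g_1(\bar x),\dots,g_m(\bar x)),
\]
where $m\geq0$, $f\in\C_I$, and the $g_i$ have values in $B$. This is a
clone, because substituting into $g_i$ gives another operation with
values in $B$. It contains $\C_I$, and strictly so, since
$B\in J(\A)\setminus J(\C_I)$. Thus $\A=\O$. Writing $r$ in the above
form, we get $X=f[A\times B^m]$ with $f\in\C_I$. As $B$ is infinite,
some $u:X\to A$ satisfies $u[B]=A$. Then $f(u(x),y_1,\dots,y_m)$ lies
in $\C_I$ and maps $B^{m+1}$ onto $X$.
\end{proof}

The next two proofs use a device from \cite{BGHP}. Suppose that an
infinite set $C$ has no infinite subset in $I$. Then
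\begin{equation}\tag{$**$}
 \text{some unary operation in $\C_I$ maps $C$ onto $X$,}
\end{equation}
for a surjection $C\to X$, extended by a constant, sends all members of
$I$ to finite sets.

Let $\hat I$ be the family of those sets all of whose infinite subsets
have an infinite subset in $I$. If $X\notin\hat I$, then $\hat I$ is an
ideal containing $I$.

\begin{cor}[{cf.\ \cite[Proposition~17]{BGHP}}]
If $X\notin\hat I$, then $\C_{\hat I}$ is the largest proper clone above
$\C_I$. In particular, $\C_I$ is then precomplete iff $I=\hat I$.
\end{cor}

\begin{proof}
It suffices to show $\A\subseteq\C_{\hat I}$ for each proper clone
$\A\supseteq\C_I$. Let $f\in\A$ and $B\in\hat I$, and let
$D\subseteq f[B^n]$ be infinite. Write each $d\in D$ as
$f(t_1(d),\dots,t_n(d))$ with $t_i(d)\in B$. We thin out $D$ as in
\cite[Proposition~7]{BGHP}: for $i=1,\dots,n$ in turn, if $t_i[D]$ is
infinite, take an infinite $E\in I$ inside it and replace $D$ by
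$D\cap t_i^{-1}[E]$. This leaves an infinite set $C$ with
$t_i[C]\in I$ for all $i$. By $(*)$ we have $C\in J(\A)$, so no
operation in $\A$ maps $C$ onto $X$. By $(**)$, the set $C$ has an
infinite subset in $I$. Hence $f[B^n]\in\hat I$.
\end{proof}

\begin{cor}[{ZF; \cite[Theorem~18]{BGHP}}]
The power set of $2^\omega$ can be mapped injectively into the set of
precomplete clones on $X$.
\end{cor}

\begin{proof}
As in \cite{BGHP}, let $X=2^{<\omega}$, and for $\xi\in2^\omega$ let
$A_\xi$ be the set of finite initial segments of $\xi$. For non-empty
$S\subseteq2^\omega$ put
\[
 I_S:=\{B\subseteq X: B\cap A_\xi\text{ is finite for all }\xi\in S\}.
\]
This is an ideal; one of its infinite members is $\{0^k1:k\in\omega\}$.
If $B\notin I_S$, then $(**)$ applies to $B\cap A_\xi$ for some
$\xi\in S$. So $\C_{I_S}$ is precomplete by Corollary~\ref{test}. The
clone determines $I_S$ by Remark~\ref{recover}, and
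$S=\{\xi:A_\xi\notin I_S\}$ because distinct sets $A_\xi$ have finite
intersection. Finally,
$T\mapsto\{0\xi:\xi\in T\}\cup\{111\ldots\}$ maps the subsets of
$2^\omega$ injectively to non-empty ones.
\end{proof}

\section{Uncountable base sets}\label{sec:unc}

In \cite[Section~5]{BGHP}, Theorem~\ref{main} is extended to
uncountable $X$ for ideals which contain a set of size $|X|$ as well as
all sets of smaller size. The second requirement can be dropped. Given
the Axiom of Choice, the proofs of Lemma~\ref{key} and
Theorem~\ref{main} use countability only to obtain the map $r$, and for
this any $A\in I$ with $|A|=|X|$ will do. They therefore establish the
following.

\begin{thm}
Let $X$ be any infinite set, and let the ideal $I$ have a member of
size $|X|$. Then some precomplete clone contains $\C_I$, and each such
clone equals $\C_J$ for an ideal $J\supseteq I$. \qed
\end{thm}

This applies, for instance, to the ideal of bounded subsets of
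$\mathbb R$.

\section{An open problem}\label{sec:open}

On a countable set, \textsc{Zorn}'s Lemma is the only non-constructive
step of the proof, and Section~\ref{sec:tests} removes it when
$X\notin\hat I$. We do not know whether it can always be removed.

\begin{prob}
Is the first assertion of Theorem~\ref{main} provable in ZF?
\end{prob}

\end{document}
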